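# Harish-Chandra and Opdam transforms for all complex multiplicities

Claude

*Autonomous unpublished manuscript*

We extend the inversion theorem for the Harish-Chandra and Opdam transforms to **all complex** values of the multiplicity $k$. The formulas for the images of the multiplication operators extend with it. The root system is arbitrary, $BC_n$ included. We also determine exactly when the transform is an isomorphism of Schwartz spaces with exponential weights.

The Opdam transform [O1] integrates a function on $\mathbb R^n$ against the non-symmetric hypergeometric function $G(-x,\lambda)$ with the weight $\tau_k=\prod_{\alpha>0}|2\sinh((\alpha,x)/2)|^{2k_\alpha}$. On symmetric functions it is the $k$-deformation of the spherical transform. For $k>0$, Cherednik [C] proved that it intertwines the differential and the difference representations of the degenerate double affine Hecke algebra, and deduced Opdam's inversion theorem. He raised the problem of extending this to any $k$ and to other classes of functions.

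In rank one, Koornwinder [K] had already proved the Paley-Wiener theorem for even functions and all complex parameters. In higher rank, the results known to us assume that $\tau_k$ is locally integrable. Opdam [O3] treated the symmetric transform for negative $k$ close to $0$. Honda, Oda and Shimeno [HOS] treated $BC_n$ for real $k$ with $k_{\rm short}+k_{\rm long}>-1/2$ and $k_{\rm medium}\ge0$; see [Od] for the non-symmetric transform of type $BC$. For $k\geq0$, Schwartz space isomorphisms are due to Schapira [S] and, for symmetric $L^p$-Schwartz functions, to Narayanan, Pasquale and Pusti [NPP]; see also Delorme [D].

Both $\tau_k$ and $G$ have poles in $k$. The key result is that one scalar factor $\gamma(k)$ removes all poles of the transform, and that what remains is invertible for every $k$. This includes the singular values, where $G$ itself does not exist. There are two main ingredients.

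a) A polar coefficient of the direct transform would intertwine the two representations and would be supported on the walls. The difference operators of [C] rule this out.

b) The inverse transform is written in the open chamber by means of the Harish-Chandra series on a shifted contour, as in [O3, HOS]. We prove its smoothness across the walls by a dyadic decomposition and a subharmonic estimate.

The bounds obtained in this way are uniform at infinity. They give the Schwartz space theorem, with a necessary and sufficient condition on the weight. For instance, for reduced root systems the transform is an isomorphism of the Harish-Chandra Schwartz space onto the classical one if and only if $\Re k\ge0$. We do not discuss Plancherel decompositions.

Sections 1–3 contain the algebraic preliminaries and the estimates of the kernel. The two transforms are constructed in Sections 4 and 5, which ends with the Main Theorem. Section 6 deals with Schwartz spaces.

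## 1. Degenerate double affine Hecke algebra

Let $R$ be an irreducible, possibly non-reduced, root system spanning the euclidean space $V=\mathbb R^n$. The form $(\,,)$ is extended bilinearly to $V_{\mathbb C}$. We fix positive roots $R_+$ and simple roots $\alpha_1,\dots,\alpha_n$, and write $R^0_+$ for the indivisible positive roots. Let $W$, $Q$, $P$ be the Weyl group, the root lattice and the weight lattice, and $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. The open dominant chamber is $V_+$, and $x^+$ is the point of $Wx$ in $\overline{V_+}$. We put $\lambda_\alpha=(\lambda,\alpha^\vee)$ and define $\varpi\in V_+$ by $\varpi_{\alpha_i}=1$. These are the conventions of [O1]; roots and coroots are interchanged in [C].

Let $\mathcal K$ be the space of $W$-invariant functions $k:R\to\mathbb C$, with $k_\alpha=0$ for $\alpha\notin R$. The constant function $1$ on $R$ is denoted by $\mathbf 1$. Inequalities for $k$ refer to all its values on $R$. Set
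$$\rho=\tfrac12\sum_{\alpha\in R_+}k_\alpha\alpha,\qquad \kappa_\alpha=k_\alpha+2k_{2\alpha},\qquad \Pi_k(\lambda)=\prod_{\alpha\in R^0_+}(\lambda_\alpha-\kappa_\alpha).$$

A *body* is a nonempty $W$-invariant compact convex set $K\subset V$, possibly $\{0\}$. Its support function is $h_K(x)=\max_{\eta\in K}(\eta,x)$. For the convex hull $K_y$ of $Wy$ one has $h_{K_y}(x)=(x^+,y^+)$.

Let $C^\infty_K$ be the Fréchet space of smooth functions supported in $K$. Let $PW_K$ be its image under $\hat\phi(\lambda)=\int\phi(x)e^{-(\lambda,x)}dx$. It consists of the entire functions $g$ for which all the seminorms $\sup(1+|\lambda|)^Ne^{-h_K(-\Re\lambda)}|g(\lambda)|$ are finite. On the planes $\xi+iV$ we use the measure $d\lambda=(2\pi)^{-n}d\,\Im\lambda$.

We write $\partial^m$ for any derivative of order $m$, and $\|f\|_m$ for the supremum of the derivatives of order $\le m$. The constants $C,N$ may change from line to line. They may depend on $m$ and are locally uniform in $k$. An *entire family* of operators is one that is pointwise holomorphic and locally equicontinuous in $k\in\mathcal K$.

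*Differential representation.* Put $X_b=e^{(b,x)}$. The operators
$$D_v=\partial_v+\sum_{\alpha\in R_+}k_\alpha(\alpha,v)\,(1-X_{-\alpha})^{-1}(1-s_\alpha)-(\rho,v),\qquad v\in V,$$
commute. So $p(D)$ is defined for polynomials $p(\lambda)$ by $(\lambda,v)\mapsto D_v$. Writing the difference quotients near the walls as integrals of derivatives, we get the following.

**(1.1)** One has $\operatorname{supp}D_vf\subset W\operatorname{supp}f$. Moreover, $|\partial^mD_vf(x)|$ is at most $C$ times the supremum of the derivatives of $f$ of order $\le m+1$ within a fixed distance from $Wx$.

The group $\widehat W=W\ltimes P$ acts on functions of $x$ by $w^xf(x)=f(w^{-1}x)$ and $b^xf=X_bf$. It acts on $\lambda$ by affine maps, $b$ being the translation by $b$, and on functions of $\lambda$ by $(\hat wg)(\lambda)=g(\hat w^{-1}\lambda)$. Let $\theta$ be the dominant root of minimal length. Set
$$a_i=\lambda_{\alpha_i},\quad \kappa_i=\kappa_{\alpha_i}\quad(i>0),\qquad a_0=1-\lambda_\theta,\quad\kappa_0=k_\theta .$$
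Let $s_j$ be the reflection in $a_j=0$, so that $s_0^x=X_\theta s_\theta$. The $s_j$ and the elements $\omega$ of length zero generate $\widehat W$. The relations of the degenerate double affine Hecke algebra hold:
$$s_j^x\,p(D)-(s_jp)(D)\,s_j^x=-\kappa_j\frac{p-s_jp}{a_j}(D),\qquad \omega^xp(D)=(\omega p)(D)\,\omega^x. \tag{1.2}$$
See [C, Section 4] for reduced $R$, and [O1] for $j>0$.

For $BC_n$ there is no $\omega\neq1$, and it remains to check $j=0$ for linear $p$. Write $D_v=\nabla_v-\sum_{\alpha\in R_+}k_\alpha T_\alpha(v)$, where
$$\nabla_v=\partial_v+\tfrac12\partial_v(\log\tau_k),\qquad T_\alpha(v)=(\alpha,v)(1-X_{-\alpha})^{-1}s_\alpha. \tag{1.3}$$
Let $v'=s_\theta v$. Conjugation by $s_0^x$ sends

- $\nabla_v$ to $\nabla_{v'}+(\theta,v)$;
- $T_\alpha(v)$ to $T_\alpha(v')$ if $(\theta,\alpha^\vee)=0$, and to $T_{-s_\theta\alpha}(v')$ if $(\theta,\alpha^\vee)=1$;
- $T_\theta(v)$ to $T_\theta(v')-(\theta,v)s_0^x$.

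These cases exhaust $R_+$. Hence $s_0^xD_vs_0^x=D_{v'}+(\theta,v)(1+k_\theta s_0^x)$, which is (1.2).

*Difference representation.* The rational Demazure-Lusztig operators
$$S_j=s_j+\frac{\kappa_j}{a_j}(s_j-1),\qquad S_\omega=\omega$$
define a representation $\hat w\mapsto S_{\hat w}$ of $\widehat W$ on entire functions of $\lambda$. The braid relations involve only finite subsystems of rank two, where they are the usual ones for graded Hecke algebras. The $S_b$, $b\in P$, are the difference operators $\Delta_b$ of [C].

**Lemma 1.1.** *Let $k\in\mathcal K$, and let $T=\sum t_bS_b$ be a finite sum with $t_b\in\mathbb C$ not all zero. If $g$ is entire and $T(pg)=0$ for all polynomials $p$, then $g=0$.*

*Proof.* A reduced decomposition gives $S_{\hat w}=r_{\hat w}\hat w+(\text{shorter terms})$, with rational coefficients. Here $r_{\hat w}$ is a product of factors $1+\kappa_j/a$ with $a$ affine and nonconstant, so $r_{\hat w}\ne0$. Therefore $T=\sum e_{\hat w}\hat w$ with rational $e_{\hat w}$ not all zero. For generic $\lambda$ the points $\hat w^{-1}\lambda$ are distinct, and $p$ can take arbitrary values at finitely many of them. Thus $e_{\hat w}(\lambda)g(\hat w^{-1}\lambda)=0$ for every $\hat w$. ∎

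## 2. Harish-Chandra series

For $\Re x\in V_+$ the Harish-Chandra series is
$$\Phi(x,\lambda)=e^{(\lambda-\rho,x)}\prod_{\alpha\in R_+}(1-X_{-\alpha})^{-k_\alpha}\sum_{\mu\in Q_+}u_\mu(\lambda)X_{-\mu}.$$
Here $u_0=1$, $u_\mu=0$ outside $Q_+$, and
$$(\mu,\mu-2\lambda)u_\mu=\sum_{\alpha\in R_+}k_\alpha(k_\alpha+2k_{2\alpha}-1)(\alpha,\alpha)\sum_{j\ge1}j\,u_{\mu-j\alpha}. \tag{2.1}$$
This is the eigenvalue equation for the radial Laplacian conjugated by $\tau_k^{1/2}$ [HS, Part I, Theorem 2.1.1]. We also put
$$c(\lambda)=\prod_{\alpha\in R^0_+}\frac{\sqrt\pi\;2^{1-\lambda_\alpha-k_\alpha}\,\Gamma(\lambda_\alpha)}{\Gamma\big(\frac{\lambda_\alpha+\kappa_\alpha}2\big)\,\Gamma\big(\frac{\lambda_\alpha+k_\alpha+1}2\big)},\qquad \gamma(k)=\frac{c(\rho)}{|W|}. \tag{2.2}$$
This $c$ is the function $\tilde c$ of [HS]. For reduced $R$ it equals $\prod\Gamma(\lambda_\alpha)/\Gamma(\lambda_\alpha+k_\alpha)$.

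Let $F(x,\lambda)$ be the Heckman-Opdam hypergeometric function, normalized by $F(0,\lambda)=1$, and let $\widetilde F=\gamma(k)F$. We use three known results.

**(I)** ([HS, Part I, Ch. 4], [O2].) The function $\gamma$ is entire. There is an open ball $U\subset V$ centered at $0$ such that $\widetilde F$ is holomorphic in $(x,\lambda,k)\in(V+iU)\times V_{\mathbb C}\times\mathcal K$. It is $W$-invariant in $x$ and in $\lambda$. For $\Re x\in V_+$ and generic $\lambda$,
$$\widetilde F(x,\lambda)=|W|^{-1}\sum_{w\in W}c(w\lambda)\Phi(x,w\lambda).$$

**(II)** ([O1, Theorem 3.15, Proposition 6.1].) For $k>0$ the system $D_vG=(\lambda,v)G$, $G(0,\lambda)=1$, has a unique solution analytic on $V$. It is entire in $\lambda$, its $W$-average in $x$ is $F$, and $|G(x,\lambda)|\le|W|^{1/2}\exp\max_w(wx,\Re\lambda)$.

**(III)** ([O1, Theorems 8.6, 9.13]; see also [OP, Theorem 4.2].) For $k>0$ and any body $K$, the map $f\mapsto\int f(x)\widetilde F(-x,\lambda)\tau_k\,dx$ is a bijection $(C_K^\infty)^W\to PW_K^W$. Its inverse is
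$$g\mapsto\int_{iV}g(\lambda)\widetilde F(x,\lambda)\frac{d\lambda}{c(\lambda)c(-\lambda)}. \tag{2.3}$$

We take $U$ so small that the $D_v$ preserve holomorphic functions on $V+iU$. The closeness of $\Re x$ to the walls is measured by
$$d(x)=\prod_{\alpha\in R_+^0}\min\big(1,|(\alpha,\Re x)|\big).$$
The next lemma is a classical application of subharmonicity.

**Lemma 2.1.** *Let $f$ be holomorphic near the closed ball of radius $r\le1$ centered at $z_0$, in a complexified euclidean space.*

*a) If the space is $V_{\mathbb C}$, $N$ is an integer and $d^N|f|\le M$ on the ball, then $|\partial^mf(z_0)|\le CMr^{-N|R^0_+|-m}$.*

*b) Let $L$ be a product of $N$ affine functions with nonzero real linear parts. If $|Lf|\le M$ on the ball, then $|f(z_0)|\le CMr^{-N}$.*

*The constants $C$ do not depend on $f,M,r,z_0$ or on the constant terms of the factors of $L$.*

*Proof.* Take a real unit vector $e$ on which none of the linear forms involved vanishes, and put $u(z)=f(z_0+ze)$. In both cases
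$$|u(z)|\prod_j\min(1,|t_j+b_j\Re z|)\le M\quad\text{for }|z|=r,$$
with real $t_j$ and fixed real $b_j\ne0$. One has $\min(1,|t+br\cos\varphi|)\ge r\min(1,|t/r+b\cos\varphi|)$. The mean over $\varphi$ of the logarithm of the last minimum is bounded below independently of $t/r$. Now use the mean value inequality for $\log|u|$. For derivatives, apply this at all points of the ball of radius $r/2$ and use Cauchy's estimates. ∎

The following estimate goes back to Gangolli [G].

**Lemma 2.2.** *There is $\varepsilon>0$ such that $|u_\mu(\lambda)|\le C(1+|\mu|)^N$ whenever $\Re\lambda$ is within distance $\varepsilon$ of $-V_+$. For such $\lambda$ and $x\in V_++iU$, the function $\Phi$ is holomorphic in $(x,\lambda,k)$, and*
$$|\Phi(x,\lambda)|\le C\,d(x)^{-N}\exp\big((\Re\lambda-\Re\rho,\Re x)+|\lambda||\Im x|\big). \tag{2.4}$$

*Proof.* Choose $\varepsilon$ with $4\varepsilon\le|\mu|$ for all $0\ne\mu\in Q$. Then $\Re(\mu,\mu-2\lambda)\ge|\mu|^2/2$ for $\mu\in Q_+$. Let $M_h$ be the maximum of $|u_\mu|$ over $\mu$ of height $h$. Since $j\le h$ in (2.1),
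$$M_h\le \frac Ch\,(M_0+\dots+M_{h-1}).$$
Hence $M_0+\dots+M_h\le\prod_{l\le h}(1+C/l)$, which grows polynomially. Summing the series gives (2.4). ∎

Define the dominant vector $\xi_k\in V$ by
$$(\xi_k,\alpha_i^\vee)=\max\big(0,\ -\Re\kappa_{\alpha_i},\ -1-\Re k_{\alpha_i}\big). \tag{2.5}$$
For reduced $R$ the right side is $\max(0,-\Re k_{\alpha_i})$.

For $\alpha\in R_+^0$, the expansion of $\alpha^\vee$ involves some $\alpha_i^\vee$ conjugate to it with coefficient at least $1$. So $\xi_\alpha\ge\xi_{\alpha_i}$ for dominant $\xi$. It follows that $1/c(\lambda)$ is holomorphic for $\Re\lambda\in\xi_k+V_+$. For bounded $\Re\lambda$ and $0<\delta\le1$, Stirling's formula gives
$$|c(\lambda)^{-1}|\le C\delta^{-N}(1+|\lambda|)^N\quad\text{if }\ \Re\lambda\in\xi_k+\delta\varpi+\overline{V_+}. \tag{2.6}$$
If $\Re k>0$, then $1/c$ is holomorphic and polynomially bounded up to $\Re\lambda=0$. For any $k$, the function $\Pi_0c$ is holomorphic and polynomially bounded for $|\Re\lambda|\le\varepsilon$, after decreasing $\varepsilon$.

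## 3. The kernel

Let $k>0$. Then
$$\hat w^xG=S_{\hat w}^{-1}G,\qquad\hat w\in\widehat W. \tag{3.1}$$
We recall the argument of [C], which applies to $BC_n$ as well. By (1.2), $(s_j^xa_j(D)+\kappa_j)G(x,\lambda)$ is an eigenfunction with eigenvalue $s_j\lambda$. Its value at $0$ is $a_j+\kappa_j$, so it equals $(a_j+\kappa_j)G(x,s_j\lambda)$ by (II). This is (3.1) for $s_j$. Similarly $\omega^xG(x,\lambda)=G(x,\omega\lambda)$. The general case follows because operators in $x$ commute with operators in $\lambda$.

The ring $\mathbb C[\lambda]$ is free over $\mathbb C[\lambda]^W$, and the pairing $\sum_ww(pq/\Pi_0)$ is perfect [De]. Fix dual bases $p_l,q_l$, $1\le l\le|W|$. Then
$$g=\sum_lp_l\,g_l,\qquad\text{where }\ g_l=\sum_{w\in W}w\big(q_l\,g/\Pi_0\big). \tag{3.2}$$
This holds for polynomials. The elements of $W$ are linearly independent over the rational functions, so it holds for all $g$. If $g$ is entire, the $g_l$ are entire and $W$-invariant. By Lemma 2.1 b), the maps $g\mapsto g_l$ are continuous from $PW_K$ to $PW_K^W$.

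**Proposition 3.1.** *The function $\widetilde G=\gamma(k)G$ extends holomorphically to $(V+iU)\times V_{\mathbb C}\times\mathcal K$. For $x\in V$ and $\lambda\in iV$,*
$$|\partial^m_x\widetilde G(x,\lambda)|\le C(1+|x|)^N(1+|\lambda|)^Ne^{-(\Re\rho,x^+)}. \tag{3.3}$$
*Also, $|\widetilde F(x,\lambda)|\le Ce^{C|\lambda|}$ for $\lambda\in iV$ and $x$ in a compact subset of $V+iU$.*

*Proof.* Since $S_i-1=(1+\kappa_i/a_i)(s_i-1)$, the operator $\sum_{w\in W}S_w$ is fixed by left multiplication by $W$. So it equals $\sum_ww\circ r$ for a rational function $r$. The coefficient of the longest element is $\prod_{\alpha\in R_+^0}(1+\kappa_\alpha/\lambda_\alpha)$, whence $r=\Pi_k/\Pi_0$.

For $k>0$, (3.1) now gives $|W|\widetilde F=\sum_ww(\Pi_k\widetilde G/\Pi_0)$, with $w$ acting on $\lambda$. Apply $q_l(D)$ and use (3.2). We obtain a variant of [O1, Lemma 3.14]:
$$\Pi_k(\lambda)\,\widetilde G=|W|\sum_lp_l(\lambda)\,q_l(D)\widetilde F. \tag{3.4}$$
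The right side is holomorphic for all $k$. It vanishes on the hyperplanes $\lambda_\alpha=\kappa_\alpha$ for $k>0$, hence for all $k$. So it is divisible by $\Pi_k$, which gives the extension.

By (I) and (2.4), for $|\Re\lambda|\le\varepsilon$ and $x\in V+iU$,
$$d(x)^N|\Pi_0\widetilde F|\le C(1+|\lambda|)^N\exp\big(|\Re\lambda||\Re x|+|\lambda||\Im x|-(\Re\rho,(\Re x)^+)\big).$$
Apply Lemma 2.1 a) at real $x$, with radius proportional to $(1+|\lambda|)^{-1}$. Together with (3.4) and (1.1), this gives
$$|\Pi_0\Pi_k\,\partial_x^m\widetilde G|\le C(1+|\lambda|)^N\exp\big(|\Re\lambda||x|-(\Re\rho,x^+)\big).$$
Lemma 2.1 b) in $\lambda$, with radius proportional to $(1+|x|)^{-1}$, yields (3.3). The last claim follows from the same two parts of the lemma with fixed radii. ∎

## 4. Opdam transform

For $\Re k>0$ and $f\in C_c^\infty(V)$ put
$$\mathcal F_kf(\lambda)=\int_Vf(x)\,\widetilde G(-x,\lambda)\,\tau_k(x)\,dx. \tag{4.1}$$
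This is $\gamma(k)$ times the transform in [C]. With respect to the form $\int f(x)f'(-x)\tau_k\,dx$, the operators $\hat w^x$ are orthogonal, and the $D_v$ are symmetric by (1.3). So for $k>0$, (II) and (3.1) give
$$\mathcal F_k(p(D)f)=p\,\mathcal F_kf,\qquad \mathcal F_k(\hat w^xf)=S_{\hat w}\mathcal F_kf. \tag{4.2}$$

Let $B$ be the closed unit ball of $V$ and $B_y=Wy+B$. We need the standard continuation of complex powers, with control at infinity.

**Lemma 4.1.** *Let $\mathcal B\subset\mathcal K$ be a ball centered at $\mathbf 1$. There is a finite product $\beta(k)$ of factors $j+2\sum_{\alpha\in J}k_\alpha$, where $j\geq1$ and $\emptyset\ne J\subset R_+$, such that $\beta(k)\tau_k$ extends to a holomorphic family of distributions on $V$ for $k\in\mathcal B$. If $\operatorname{supp}\psi\subset B_y$, then*
$$|\langle\beta(k)\tau_k,\psi\rangle|\le C(1+|y|)^Ne^{2(\Re\rho,y^+)}\|\psi\|_N.$$

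*Proof.* The quotient of $\tau_k$ by $\prod|(\alpha,x)|^{2k_\alpha}$ is smooth in $x$ and entire in $k$. Its derivatives are bounded by $C(1+|x|)^Ne^{2(\Re\rho,x^+)}$. So it suffices to continue $\prod|(\alpha,x)|^{2k_\alpha}$ as a tempered distribution.

Cut each chamber into the sectors $t_1>\dots>t_n>0$, where the $t_i$ are its simple roots in some order. Substitute $t_i=r_1\cdots r_i$, with $r_1>0$ and $0<r_2,\dots,r_n<1$. Every root positive on the chamber becomes $r_1\cdots r_i$, for some $i$, times a polynomial in $r_2,\dots,r_n$ which is $\ge1$. Including the Jacobian, the exponent of $r_i$ is $n-i+2\sum_{\alpha\in J_i}k_\alpha$ with $J_i\neq\emptyset$. Repeated integration by parts in each $r_i$ gives the continuation and the bound. ∎

**Theorem 4.2.** *For $f\in C_c^\infty(V)$, the function $\mathcal F_kf(\lambda)$ extends to an entire function of $(\lambda,k)$ satisfying (4.2). One has $\mathcal F_kf=\widehat{\mathcal A_kf}$, where $\mathcal A_k$ is an entire family of operators on $C_K^\infty$ for every body $K$. If $\operatorname{supp}f\subset B_y$, then*
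$$\|\mathcal A_kf\|_m\le C(1+|y|)^Ne^{(\Re\rho,y^+)}\|f\|_N. \tag{4.3}$$

*Proof.* By Proposition 3.1 and Lemma 4.1, $\beta(k)\mathcal F_kf(\lambda)$ is holomorphic on $V_{\mathbb C}\times\mathcal B$. The relations (4.2) persist by analytic continuation.

Fix $k\in\mathcal B$ and consider $\mathcal F_{k+z\mathbf 1}$ for small $z\in\mathbb C$. Note that $\beta(k+z\mathbf 1)\not\equiv0$. Suppose that there is a pole at $z=0$ for some $f$. Let $\nu\ge1$ be its maximal order over all $f$, and put
$$\mathcal Rf=\lim_{z\to0}z^\nu\mathcal F_{k+z\mathbf 1}f.$$
This is a nonzero map from $C_c^\infty(V)$ to entire functions. It satisfies (4.2) with parameter $k$, because $p(D)$ and $S_{\hat w}$ depend polynomially on the parameter.

For an integer $M>0$, the function $\tau_{\mathbf 1}^M=\sum t_bX_b$ is a nonzero Laurent polynomial. The transform of $\tau_{\mathbf 1}^Mf$ is given by (4.1) with the weight $\tau_{k+M\mathbf 1}$. For large $M$ it is holomorphic near $k$. Thus $\mathcal R(\tau_{\mathbf 1}^Mf)=0$ for all $f$. Replacing $f$ by $p(D)f$, we get
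$$\sum_bt_bS_b\,(p\,\mathcal Rf)=0\quad\text{for all polynomials }p.$$
Lemma 1.1 gives $\mathcal R=0$, a contradiction.

So $\mathcal F_kf$ is holomorphic on every line parallel to $\mathbf 1$. Cauchy's formula along these lines, on small circles avoiding the zeros of $\beta$, shows that it is holomorphic in all variables. The radius of $\mathcal B$ is arbitrary, so it is entire.

Now let $\operatorname{supp}f\subset B_y$ and $\lambda\in iV$. Note that $(\rho,(-x)^+)=(\rho,x^+)$. By (3.3) and Lemma 4.1,
$$|\beta(k)\mathcal F_kf(\lambda)|\le C(1+|\lambda|)^N(1+|y|)^Ne^{(\Re\rho,y^+)}\|f\|_N.$$
We remove $\beta$ by Lemma 2.1 b) in the variable $k$, with radius proportional to $(1+|y|)^{-1}$. On such a ball the exponential changes by a bounded factor.

Apply the result to $p(D)f$, where $p$ is a power of $1-(\lambda,\lambda)$. This replaces $(1+|\lambda|)^N$ by any negative power, at the cost of more derivatives of $f$. Hence
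$$\mathcal A_kf(x)=\int_{iV}\mathcal F_kf(\lambda)e^{(\lambda,x)}d\lambda$$
is smooth in $x$, is entire in $k$, and satisfies (4.3). A partition of unity covers general $f$.

Finally, let $f\in C_K^\infty$. For $k>0$, the bound in (II) and (4.2) give $\mathcal F_kf\in PW_K$. So $\mathcal A_kf$ vanishes outside $K$ for $k>0$, and therefore for all $k$. Fourier inversion gives $\mathcal F_kf=\widehat{\mathcal A_kf}$. ∎

The continued transform can have terms supported on the walls. For instance, let $R=\{\pm2\}\subset\mathbb R$. Then $\gamma(k)=4^{-k}\sqrt\pi/\Gamma(k+\frac12)$. At $k=-1/2$ one has $\widetilde F=O(x^2)$, and for even $f$
$$\mathcal F_{-1/2}f(\lambda)=\sqrt\pi\,f(0)+\int_{\mathbb R}f(x)\widetilde F(x,\lambda)\,\frac{dx}{|2\sinh x|}.$$

## 5. Inverse transform

For $g\in PW_K^W$ and $x\in V_+$ set
$$\mathcal J_kg(x)=\int_{-\xi+iV}g(\lambda)\,\Phi(x,\lambda)\,\frac{d\lambda}{c(-\lambda)},\qquad\xi\in\xi_k+V_+. \tag{5.1}$$
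By (2.4) and (2.6), the integral converges, does not depend on $\xi$, and is entire in $k$. For $\Re k>0$ we may move the contour to $iV$ and symmetrize in $\lambda$. By (I), this turns (5.1) into (2.3).

**Proposition 5.1.** *For every $k$, the function $\mathcal J_kg$ extends to a smooth $W$-invariant function on $V$. The maps $\mathcal J_k:PW_K^W\to(C_K^\infty)^W$ form an entire family. If $0<\delta\le1$ and $\xi\in\xi_k+\delta\varpi+\overline{V_+}$ stays in a bounded set, then for all $x\in V$*
$$|\partial^m\mathcal J_kg(x)|\le C\delta^{-N}e^{-(\xi+\Re\rho,\,x^+)}\sup_{\Re\lambda=-\xi}(1+|\lambda|)^N|g(\lambda)|. \tag{5.2}$$
*The constants do not depend on $K$.*

*Proof.* Fix an integer $M\ge1$. Put $\chi_j(\lambda)=\exp\big(-(2^{-j}\lambda,2^{-j}\lambda)^{2M}\big)$ for $j\ge0$, and $\chi_{-1}=0$. For bounded $\Re\lambda$, the function $\chi_0$ decreases faster than any exponential, and $\chi_0=1+O(|\lambda|^{4M})$. By rescaling,
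$$|\chi_j-\chi_{j-1}|\,e^{2^{-j}|\lambda|}\le C\,2^{-4Mj}(1+|\lambda|)^{4M}. \tag{5.3}$$

Let $f_j(x,k)$ be the integral (5.1) with $(\chi_j-\chi_{j-1})g$ in place of $g$. It converges for $x\in V_++iU$, and we extend it by $W$-invariance. It is holomorphic on the part of $(V+iU)\times\mathcal K$ where $d(x)\ne0$. By (2.4), it is bounded by $Cd(x)^{-N}$ for $(x,k)$ in a compact set.

*The function $f_j$ extends holomorphically across the walls.* For $\Re k>0$ it is given by (2.3) applied to $(\chi_j-\chi_{j-1})g$. By the last claim of Proposition 3.1, this is holomorphic on $(V+iU)\times\{\Re k>0\}$. So the coefficients of the Taylor series
$$f_j=\sum_\nu f_{j,\nu}(x)(k-\mathbf 1)^\nu$$
are holomorphic on the whole tube $V+iU$. For any $r>0$, Cauchy's inequalities on the polydisc of radius $r$ give $d^N|f_{j,\nu}|\le Cr^{-|\nu|}$ locally in $x$, with $C,N$ independent of $\nu$. By Lemma 2.1 a), the same holds without $d^N$. Hence the series converges locally uniformly on $(V+iU)\times\mathcal K$.

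*Summation.* Let $\Im x\in U$ and $|\Im x|\le2^{-j}$. By (2.4), (2.6) and (5.3),
$$d(x)^{N_0}|f_j|\le C\,2^{-4Mj}\,\delta^{-N_0}e^{-(\xi+\Re\rho,(\Re x)^+)}\sup_{\Re\lambda=-\xi}(1+|\lambda|)^{N_0+4M}|g|.$$
Here $C$ does not depend on $j$, and the integer $N_0$ depends neither on $j$ nor on $M$.

Apply Lemma 2.1 a) at real $x$, with radius proportional to $2^{-j}$. It bounds $|\partial^mf_j(x,k)|$ by the same right side multiplied by $2^{j(N_0|R_+^0|+m)}$. Choose $4M>N_0|R^0_+|+m$. Then $\sum f_j$ converges locally uniformly in $(x,k)$, together with its $x$-derivatives of order $\le m$. The sum satisfies (5.2), and on $V_+$ it equals $\mathcal J_kg$ by dominated convergence.

Since $m$ is arbitrary, $\mathcal J_kg$ is smooth. For $k>0$ it vanishes outside $K$ by (III), hence it does so for all $k$. ∎

Using the decomposition (3.2), we define the *inverse transform* of $g\in PW_K$ by
$$\mathcal G_kg=\sum_lp_l(D)\,\mathcal J_kg_l. \tag{5.4}$$

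**Main Theorem.** *Let $K$ be a body. For every $k\in\mathcal K$, the maps*
$$\mathcal F_k:C_K^\infty\to PW_K,\qquad\mathcal G_k:PW_K\to C_K^\infty$$
*are mutually inverse topological isomorphisms. Both are entire in $k$. For $\hat w\in\widehat W$ and $v\in V$,*
$$\mathcal F_k\,\hat w^x=S_{\hat w}\,\mathcal F_k,\qquad\mathcal F_k\,D_v=(\lambda,v)\,\mathcal F_k,$$
$$\mathcal G_k\,S_{\hat w}=\hat w^x\,\mathcal G_k,\qquad\mathcal G_k\,(\lambda,v)=D_v\,\mathcal G_k.$$
*In particular, multiplication by $X_b$ corresponds to the difference operator $S_b$.*

*Proof.* Both are entire families, by Theorem 4.2, Proposition 5.1 and (1.1).

Let $k>0$. On invariant functions $\mathcal F_k$ is the transform in (III). By (4.2) and (3.2),
$$\mathcal F_k\mathcal G_kg=\sum_lp_l\,\mathcal F_k\mathcal J_kg_l=\sum_lp_lg_l=g.$$
Suppose $\mathcal F_kf=0$. By (4.2), the invariant function $\sum_{w\in W}w^x(X_bf)$ has zero transform, so it vanishes for every $b\in P$. Laurent polynomials take arbitrary values on a finite subset of $V$. Hence $f$ vanishes on every regular orbit, and $f=0$. Thus $\mathcal F_k$ is injective, and $\mathcal G_k\mathcal F_k=1$ as well.

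The compositions $\mathcal F_k\mathcal G_k$ and $\mathcal G_k\mathcal F_k$ are entire families equal to $1$ for $k>0$. So they equal $1$ for all $k$. The relations follow from (4.2). ∎

**Corollary.** *The transform $\gamma(k)^{-1}\mathcal F_k$ with the kernel $G(-x,\lambda)\tau_k$ continues meromorphically to $\mathcal K$. It is regular exactly where $\gamma(k)\ne0$, and at every such point it is an isomorphism $C_K^\infty\to PW_K$ for all bodies $K$.* ∎

For $\Re k>0$, formula (5.4) reduces to the usual one:
$$\mathcal G_kg=\int_{iV}g\,\widetilde G\,\sigma\,d\lambda,\qquad\sigma=\frac{\Pi_k(\lambda)}{\Pi_0(\lambda)\,c(\lambda)c(-\lambda)}.$$
Indeed, this integral takes multiplication by $p$ to $p(D)$. For invariant $g$ it becomes (2.3) upon symmetrization, by the proof of Proposition 3.1. For reduced $R$, $\sigma$ is the asymmetric Harish-Chandra function of [C].

*The symmetric case.* Continuing (III) analytically, we see that $\mathcal F_k$ restricts to an isomorphism $(C_K^\infty)^W\to PW_K^W$ for all $k$, with inverse (5.1). In particular, $\mathcal G_k=\mathcal J_k$ on $PW_K^W$. For $BC_1$ this is Koornwinder's theorem [K].

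## 6. Schwartz spaces

For a body $A$, let $\mathcal S_{A,k}$ be the Fréchet space of smooth functions on $V$ with finite seminorms
$$\sup_x\,(1+|x|)^N\,e^{h_A(x)+(\Re\rho,\,x^+)}\,|\partial^mf(x)|.$$
Cut-off functions show that $C_c^\infty(V)$ is dense in it. Let $\mathcal Z_A=\{\hat\phi:\phi\in\mathcal S_{A,0}\}$, with the topology of $\mathcal S_{A,0}$. This is the Schwartz space of the tube $-A+iV$. For $A=\{0\}$ it is the classical Schwartz space of $iV$.

**Theorem 6.1.** *Let $k\in\mathcal K$ and let $A$ be a body.*

*a) The transform $\mathcal F_k$ extends to a continuous map $\mathcal S_{A,k}\to\mathcal Z_A$.*

*b) This map is bijective if and only if $A=\Omega+K_{\xi_k}$ for some body $\Omega$, where $\xi_k$ is given by (2.5). In that case it is a topological isomorphism.*

*Proof.* The idea of deducing Schwartz estimates from the preservation of supports is due to Anker [A]. Fix a partition of unity consisting of the translates of one function supported in $B$ by the points $y$ of a fine lattice. We write $f=\sum f_y$ accordingly.

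*Continuity.* The function $\mathcal A_kf_y$ is supported in the body $K_y+B$. On this set
$$|x|\le|y|+1,\qquad h_A(x)\le h_A(y)+C, \tag{6.1}$$
since $h_A$ is convex and $W$-invariant. By (4.3), any given seminorm of $\mathcal A_kf_y$ in $\mathcal S_{A,0}$ is at most
$$C(1+|y|)^Ne^{h_A(y)+(\Re\rho,y^+)}\|f_y\|_N.$$
The sum over $y$ is bounded by a continuous seminorm of $f$ in $\mathcal S_{A,k}$. This proves a).

*Sufficiency.* Let $g=\hat\phi$ with $\operatorname{supp}\phi\subset B_y$. For bounded $\Re\lambda$ and any $N$,
$$|g(\lambda)|\le C(1+|\lambda|)^{-N}e^{h_{K_y}(-\Re\lambda)}\|\phi\|_N.$$
Apply Lemma 2.1 b) with radius $(1+|y|)^{-1}$. It shows that the $g_l$ satisfy the same bound, up to fixed powers of $1+|y|$ and $1+|\lambda|$. Now take $\delta=(1+|y|)^{-1}$ and $\xi=\xi_k+\delta\varpi$ in (5.2). By (5.4) and (1.1),
$$e^{(\xi_k+\Re\rho,\,x^+)}|\partial^m\mathcal G_k\hat\phi(x)|\le C(1+|y|)^Ne^{(\xi_k,y^+)}\|\phi\|_N. \tag{6.2}$$

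Suppose $A=\Omega+K_{\xi_k}$, that is, $h_A(x)=h_\Omega(x)+(\xi_k,x^+)$. The function $\mathcal G_k\hat\phi$ is supported in $K_y+B$, where (6.1) holds for $\Omega$ as well. Multiplying (6.2) by $e^{h_\Omega(x)}$, we bound any seminorm of $\mathcal G_k\hat\phi$ in $\mathcal S_{A,k}$ by $C(1+|y|)^Ne^{h_A(y)}\|\phi\|_N$.

Summing over the partition of unity, we see that $\mathcal G_k$ extends to a continuous map $\mathcal Z_A\to\mathcal S_{A,k}$. It is inverse to $\mathcal F_k$ by the Main Theorem and density.

*Necessity.* Suppose the map is bijective. Its inverse is continuous by the open mapping theorem, and agrees with $\mathcal J_k$ on invariant Paley-Wiener functions. Let $y_0\in V_+$, and let $\eta\in A$ satisfy $(\eta,y_0)=h_A(y_0)$. Then $\eta$ is dominant. We claim that $\eta-\xi_k$ is dominant too.

Fix $\chi\in C_c^\infty(V)$. For $\xi\in\xi_k+V_+$ put
$$\psi(z)=\int_{\xi+iV}\frac{\hat\chi(-\lambda)}{c(\lambda)}\,e^{(\lambda,z)}d\lambda,\qquad z\in V.$$
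This does not depend on $\xi$, and $|\psi(z)|\le C_\xi e^{(\xi,z)}$.

For large $t$, let $y=ty_0$ and $\phi(x)=\sum_w\chi(w^{-1}x-y)$. Then
$$\hat\phi(\lambda)=\sum_w\hat\chi(w^{-1}\lambda)e^{-(\lambda,wy)}.$$
We evaluate (5.1) for $\hat\phi$, with $\xi$ fixed, at $x=y-z$, where $|z|\le\sqrt t$. By Lemma 2.2, $e^{(\rho-\lambda,x)}\Phi(x,\lambda)-1$ is exponentially small in $t$, uniformly on the contour. The terms with $w\ne1$ are exponentially small too, because $(\xi,y_0-wy_0)>0$. The factor $e^{-(\lambda,z)}$ is $O(e^{C\sqrt t})$. Hence, for some $\epsilon>0$,
$$e^{(\rho,x)}\mathcal J_k\hat\phi(x)=\psi(z)+O(e^{-\epsilon t}).$$

Every seminorm of $\phi$ in $\mathcal S_{A,0}$ is $O(t^Ne^{h_A(y)})$. By continuity of the inverse, the left side is therefore bounded by
$$Ct^Ne^{h_A(y)-h_A(y-z)}\le Ct^Ne^{(\eta,z)}.$$
Taking $t=t_0+|z|^2$ with $t_0$ large, we get $|\psi(z)|\le C(1+|z|)^{2N}e^{(\eta,z)}$ for all $z$.

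Let $H$ be the interior of the convex hull of $\eta$ and $\xi_k+V_+$. The two bounds for $\psi$ show that $\hat\psi$ is holomorphic on $H+iV$. It equals $\hat\chi(-\lambda)/c(\lambda)$, and $\chi$ is arbitrary. So $1/c$ has no poles in $H+iV$.

Suppose that $\eta_{\alpha_i}<(\xi_k,\alpha_i^\vee)$ for some $i$. Then $(\xi_k,\alpha_i^\vee)>0$. By (2.2) and (2.5), the $\alpha_i$-factor of $1/c$ has a pole on a hyperplane $\lambda_{\alpha_i}=z_0$ with $\Re z_0=(\xi_k,\alpha_i^\vee)$. It is not cancelled by $1/\Gamma(\lambda_{\alpha_i})$, since $\Re z_0>0$. The other factors do not vanish identically on this hyperplane. But the hyperplane meets $H+iV$, a contradiction. The claim follows.

Let $\Omega$ be the closed convex hull of the $W$-orbits of all these vectors $\eta-\xi_k$, as $y_0$ runs over $V_+$. They are dominant, so $h_\Omega(y)=h_A(y)-(\xi_k,y)$ for $y\in V_+$. Thus $A=\Omega+K_{\xi_k}$. ∎

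**Corollary.** *Let $R$ be reduced.*

*a) The transform $\mathcal F_k$ is an isomorphism of the Harish-Chandra Schwartz space $\mathcal S_{\{0\},k}$ onto the Schwartz space of $iV$ if and only if $\Re k\ge0$.*

*b) If $\Re k\ge0$, it is an isomorphism $\mathcal S_{A,k}\to\mathcal Z_A$ for every body $A$. The choice $A=(2/p-1)K_{\Re\rho}$ gives the $L^p$-Schwartz spaces, $0<p\le2$.*

*c) If $\Re k\le0$, it is an isomorphism of the classical Schwartz space of $V$ onto $\mathcal Z_A$ for $A=K_{-\Re\rho}$.*

*Proof.* One has $\xi_k=0$ exactly when $\Re k\ge0$, and $\xi_k=-\Re\rho$ when $\Re k\le0$. ∎

For $BC_n$, parts a) and b) hold with the condition $\Re k\ge0$ replaced by
$$\Re k_{\rm medium}\ge0,\qquad\Re(k_{\rm short}+2k_{\rm long})\ge0,\qquad\Re k_{\rm short}\ge-1.$$
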